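\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Maximally Recoverable Codes with Locality over Smaller Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code with local and heavy parities is maximally recoverable if it corrects every erasure pattern that its topology permits. We reduce the field size of such codes when the locality $r$ and the number $h$ of heavy parities are fixed and the dimension $k$ grows. For $h=3$ we obtain fields of size $O(k^{1.452})$ for every $r$, breaking the exponent $3/2$ of Gopalan, Huang, Jenkins and Yekhanin. For $h=r=3$ we obtain size $k^{1+o(1)}$. For $h=7$ we obtain $O(k^5)$ for every $r$, where the best previous bound valid for all $r$ was $O(k^{31/6})$. For every odd $h$ we obtain $O(k^{h-3/2})$ in characteristic two, where the best general bound was $O(k^{h-1})$.
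\end{abstract}

\section{Introduction}

A symbol of a code has locality $r$ if it is determined by $r$ other symbols~\cite{GHSY}. A \emph{local} $(k,r,h)$-code~\cite{BHH} gives this property to all of its symbols. It extends $k$ data symbols by $h$ heavy parities, cuts the result into groups of size $r$, and stores the XOR of each group.

This description fixes the topology of the code but not the coefficients of the heavy parities. The best choices of coefficients correct all erasure patterns that any choice can correct. The resulting codes are called maximally recoverable (MR)~\cite{CHL}. They exist over all large enough fields, and the problem is to make the field small.

Gopalan, Huang, Jenkins and Yekhanin~\cite{GHJY} gave the first explicit MR local codes for all parameters. For fixed $r$ and $h$, their fields have characteristic two and size $O(k^{\lceil (h-1)(1-2^{-r})\rceil})$. They reduced this to $O(k^{3/2})$ for $h=3$ and to $O(k^{7/3})$ for $h=4$. The known lower bound in this regime is $\Omega(k)$, and they asked how far the constructions can be improved.

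\subsection{Our results and related work}

We first recall what has been proved since for fixed $r$ and $h$; see also the survey~\cite{BG}. In most of these papers the letter $r$ denotes our $r+1$.
\begin{itemize}
\item Linearized Reed--Solomon codes and skew polynomials give fields of size $O(k^{\min\{r,h\}})$~\cite{MK,CMST,GG}.
\item Liu and Xing~\cite{LX} obtain $O(k^{h-2+1/(h-1)})$ from the codes of Yekhanin and Dumer~\cite{YD}, which need characteristic greater than $h-2$. They also obtain $O(k^3)$ for $h=5$. In characteristic two, with $h\geq 6$ and $r\geq h-1$, the best exponent has remained $h-1$.
\item For $h=3$ and $r=2$, Gopi, Guruswami and Yekhanin~\cite{GGY} obtain $k^{1+o(1)}$ from cubic curves and Behrend sets. For $h=3$ and $r\geq3$ the exponent has remained $3/2$, apart from a small gain from the caps of~\cite{EB} that vanishes as $r$ grows.
\end{itemize}

All our codes are over fields of characteristic two. Our main result (Theorem~\ref{th:three}) is that for $h=3$ and \emph{every} fixed $r$ a field of size $O(k^{1.452})$ suffices. The exponent is smaller for small groups; for instance it is below $1.271$ for all $r\leq7$. For $r=3$ we reach $k^{1+o(1)}$ (Theorem~\ref{th:cubic}). For odd $h$ we replace the exponent $h-1$ of~\cite{GHJY} by $h-3/2$ (Theorem~\ref{th:odd}), and for $h=7$ by $5$ (Theorem~\ref{th:seven}).

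To our knowledge, the bounds for $h=3$, $r\geq3$ and for $h=7$, $r\geq6$ improve on all earlier ones in any characteristic. For odd $h\geq9$ and $r\geq h-1$ the improvement is in characteristic two only, as~\cite{LX} is stronger in large characteristic. We obtain nothing new for even $h$ or for $h=5$.

The exponent $3/2$ in~\cite{GHJY} comes from caps over $\F_{2^r}$. We avoid caps. We color the positions of a group with four colors in many ways, place one tricolored sum-free set~\cite{FK,KSS} on each coloring, and tie the colorings together by an outer code. A pair of positions sees only the colorings that separate it, a fraction of more than $3/4$. The main point is that the outer code can have this full rate. Its proof applies Behrend's sphere argument~\cite{Beh} in the manner of Ruzsa and Szemer\'edi~\cite{RS}.

Our other results build on earlier ideas as follows. Theorem~\ref{th:cubic} lifts the collinear triples of~\cite{GGY} along a point of order two. Theorems~\ref{th:odd} and~\ref{th:seven} use the quadratic checks and norm forms of Dumer~\cite{Du88,Du95}, together with the rank argument familiar from symmetric rank-metric codes~\cite{Sch}. Forcing a short dependency onto a line and then excluding it by a norm is the strategy of~\cite{YD}. Yekhanin~\cite{Y} recently combined that strategy with Behrend's spheres. His codes are nonlinear, so they cannot be used in the reduction of~\cite{GHJY}.

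\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions and the results that we quote. Section~\ref{sec:constr} contains the constructions. Section~\ref{sec:asym} compares their parameters with earlier ones and shows a limit of the main method. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Our conventions are as follows.
\begin{itemize}
\item $[n]=\{1,\ldots,n\}$, and logarithms are binary.
\item We always assume $r\mid k+h$. The number of local groups is $\ell=(k+h)/r$.
\item $\Gamma=\{0,\ldots,r\}$ is the set of positions in a group, including its local parity.
\item Implied constants may depend on $r$, $h$ and $\varepsilon$.
\end{itemize}

\begin{definition}
A local $(k,r,h)$-code is \emph{maximally recoverable} if deleting any one coordinate from each local group leaves a $[k+h,k]$ MDS code.
\end{definition}

An MR local code yields, over the same field, an MR data-local code of dimension $r\lfloor k/r\rfloor$~\cite[Section 2]{GHJY}. Our bounds therefore hold for data-local codes as well.

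Let $\F$ have characteristic two. Given $v_{i,s}\in\F^h$ for $i\in[\ell]$ and $s\in\Gamma$, let $C(v)$ be the code defined by
\[
\sum_{s\in\Gamma}x_{i,s}=0\quad(i\in[\ell]),\qquad \sum_{i,s}x_{i,s}v_{i,s}=0 .
\]

\begin{lemma}\label{lem:criterion}
Suppose that for every $e:[\ell]\to\Gamma$, any $h$ of the vectors $v_{i,s}+v_{i,e(i)}$ with $s\neq e(i)$ are linearly independent. Then $C(v)$ is an MR local $(k,r,h)$-code.
\end{lemma}
\begin{proof}
Eliminate each $x_{i,e(i)}$ using its local equation. The $k+h$ listed vectors become the columns of a parity check matrix of the punctured code, so that code is MDS. Take the coordinates $(i,0)$ as local parities and any $k$ of the others as data.
\end{proof}

We use Moore's criterion~\cite[Lemma 3.51]{LN}: if $\omega_1,\ldots,\omega_d$ lie in a finite extension of $\F_q$ and $j$ runs over $d$ consecutive integers, then the matrix $(\omega_a^{q^j})$ is invertible exactly when the $\omega_a$ are linearly independent over $\F_q$. We also use Behrend's theorem~\cite{Beh}: the interval $[0,n)$ contains $n\,2^{-O(\sqrt{\log n})}$ integers with no nontrivial three-term progression.

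\begin{definition}
A \emph{tricolored sum-free set} of size $N$ in $\F_2^w$ is a list of triples $(A_x,B_x,C_x)$, $x\in[N]$, such that $A_x+B_y+C_z=0$ if and only if $x=y=z$.
\end{definition}

Cartesian products of tricolored sum-free sets are again tricolored sum-free. Put
\[
\theta=3/2^{2/3},\qquad \rho=1/\log\theta=1.08897\ldots
\]

\begin{theorem}[\cite{FK,KSS} and \cite{BCC}]\label{th:kss}
For every $\delta>0$ and all large $w$, there is a tricolored sum-free set in $\F_2^w$ of size at least $(\theta-\delta)^w$. Every such set has size at most $3\theta^w$.
\end{theorem}

\section{Code constructions}\label{sec:constr}

Three of our four constructions go through the following form of the central proposition of~\cite{GHJY}.

\begin{proposition}\label{prop:central}
Let $\alpha_{i,s}\in\F_2^f$ for $i\in[\ell]$ and $s\in\Gamma$. Suppose that
\[
\sum_i\sum_{s\in E_i}\alpha_{i,s}\neq0
\]
whenever $E_1,\ldots,E_\ell\subseteq\Gamma$ have even size, are not all empty, and satisfy $\sum_{E_i\neq\emptyset}(|E_i|-1)\leq h$. Then there is an MR local $(k,r,h)$-code over $\F_{2^f}$.
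\end{proposition}
\begin{proof}
Identify $\F_2^f$ with $\F_{2^f}$ and put $v_{i,s}=(\alpha_{i,s}^{2^j})_{0\leq j<h}$. Suppose the hypothesis of Lemma~\ref{lem:criterion} fails. By Moore's criterion, some nonempty collection of at most $h$ elements $\alpha_{i,s}+\alpha_{i,e(i)}$ has sum zero. Say $d_i$ of them come from group $i$. Let $E_i$ consist of their positions $s$, together with $e(i)$ if $d_i$ is odd. Then $|E_i|$ is even and $|E_i|-1\leq d_i$, so these sets contradict the assumption.
\end{proof}

\subsection{Main construction for $h=3$}

With three heavy parities, only triangles of positions matter.

\begin{lemma}\label{lem:triangles}
Let $r\geq2$, let $a_1,\ldots,a_\ell:\Gamma\to\F_2^f$, and write $a_i(s,t)=a_i(s)+a_i(t)$. Suppose that for all distinct $s,t,u\in\Gamma$,
\begin{equation}\label{eq:triangle}
a_i(s,t)+a_j(t,u)+a_l(u,s)=0\quad\Longrightarrow\quad i=j=l .
\end{equation}
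Then there is an MR local $(k,r,3)$-code over $\F_{2^{f+r+1}}$.
\end{lemma}
\begin{proof}
Let $\alpha_{i,s}$ be $a_i(s)$ followed by the $s$-th unit vector of $\F_2^{\Gamma}$. Suppose that sets $E_i$ violate the hypothesis of Proposition~\ref{prop:central}. The unit vectors show that every position lies in an even number of the $E_i$. Hence at least two sets are nonempty. As $h=3$, the nonempty sets are two or three pairs.

Three pairs that cover every position an even number of times form a triangle, which contradicts~\eqref{eq:triangle}. Two such pairs are equal, say $E_i=E_j=\{s,t\}$ with $i\neq j$. Then $a_i(s,t)=a_j(s,t)$. So $a_i(s,t)+a_j(t,u)+a_j(u,s)=0$ for any third position $u$, again contradicting~\eqref{eq:triangle}.
\end{proof}

The next lemma provides the outer code.

\begin{lemma}\label{lem:outer}
Fix $1\leq D\leq B$ and a family $\mathcal T$ of triples $(I_1,I_2,I_3)$ of $D$-element subsets of $[B]$. Assume that in each triple, every set is contained in the union of the other two. Then for all large $N$ there is a set $U\subseteq[N]^B$ of size at least $N^D2^{-O_B(\sqrt{\log N})}$ with the following property. If $x,y,z\in U$ and $(I_1,I_2,I_3)\in\mathcal T$ satisfy
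\begin{equation}\label{eq:agree}
x=y\text{ on }I_1\cap I_2,\qquad y=z\text{ on }I_2\cap I_3,\qquad z=x\text{ on }I_3\cap I_1,
\end{equation}
then $x=y=z$. The set $U$ can be computed in time polynomial in $N$.
\end{lemma}
\begin{proof}
Let $V$ be the space of polynomials over $\Q$ of degree less than $D$. We first attach a linear map to each triple in $\mathcal T$. Let $W_1\subseteq V$ consist of the polynomials vanishing on $I_1\cap I_3$, and $W_2\subseteq V$ of those vanishing on $I_2\cap I_3$. A polynomial in $W_1\cap W_2$ vanishes at all $D$ points of $I_3$, so $W_1\cap W_2=0$. Hence there is a linear map $\varphi:V\to\Q^{I_1\cap I_2}$ such that
\[
\varphi(P)=\lambda P|_{I_1\cap I_2}\quad(P\in W_1),\qquad
\varphi(P)=-\lambda P|_{I_1\cap I_2}\quad(P\in W_2).
\]
Here $\lambda$ is a positive integer, chosen so that $\varphi$ sends integer polynomials to integer vectors.

Put $c=DB^D$, $d=\lceil\sqrt{\log N}\rceil$ and $M=\lfloor N^{1/d}/c\rfloor$. Consider the $M^{dD}$ tuples $P\in V^d$ whose coefficients all lie in $\{0,\ldots,M-1\}$. For $b\in[B]$, the value $P(b)$ lies in $\{0,\ldots,cM-1\}^d$. This set has at most $N$ elements, and we identify it with a subset of $[N]$. Distinct tuples $P$ give distinct words $(P(1),\ldots,P(B))\in[N]^B$.

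Apply each map $\varphi$ to tuples componentwise. The squared Euclidean norm $\|\varphi(P)\|^2$ is an integer of size $O_B(dM^2)$. Partition the tuples by the values of these $|\mathcal T|$ integers, and let $U$ consist of the words from a largest class. Since $N^{1/d}/(2c)\leq M\leq2^{\sqrt{\log N}}$,
\[
|U|\geq \frac{M^{dD}}{O_B(dM^2)^{|\mathcal T|}}\geq N^D2^{-O_B(\sqrt{\log N})}.
\]

Suppose that the words of $P,Q,R$ lie in $U$ and satisfy~\eqref{eq:agree}. Then $P-R\in W_1^d$ and $Q-R\in W_2^d$, and these two tuples agree on $I_1\cap I_2$. Therefore $\varphi(P-R)+\varphi(Q-R)=0$, that is,
\[
\varphi(P)+\varphi(Q)=2\varphi(R).
\]
The three vectors have the same norm, so they are equal. Thus $\varphi(P-R)=0$, and $P-R$ vanishes on $I_1\cap I_2$. It also vanishes on $I_1\cap I_3$, and hence on all of $I_1$. So $P=R$. In the same way $Q-R$ vanishes on $I_2$, so $Q=R$.
\end{proof}

Call a coloring of $\Gamma$ with four colors \emph{balanced} if the sizes of its four classes differ by at most one. Let $p_r$ be the fraction of pairs of positions that a balanced coloring separates. Balanced colorings maximize this fraction, and its average over all colorings is $3/4$. Hence $p_r\geq3/4$.

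\begin{theorem}\label{th:three}
Fix $r\geq2$ and $\varepsilon>0$. For every $k$ with $r\mid k+3$ there is an MR local $(k,r,3)$-code over a field of characteristic two and size
\[
O\bigl(k^{\rho/p_r+\varepsilon}\bigr),\qquad\text{where}\quad \rho/p_r\leq4\rho/3<1.452 .
\]
The code can be constructed deterministically in time polynomial in $k$.
\end{theorem}
\begin{proof}
Let $\delta>0$ be small. By Theorem~\ref{th:kss}, fix a tricolored sum-free set of size $N_0$ in $\F_2^{w_0}$ with $2^{w_0}\leq N_0^{\rho+\delta}$. Its $g$-th Cartesian power has size $N=N_0^g$ and lies in $\F_2^w$, where $2^w\leq N^{\rho+\delta}$.

Each triple of this set sums to zero. So for $x\in[N]$ there is a linear map $L_x:\F_2^2\to\F_2^w$ sending the three nonzero vectors, in a fixed order, to $A_x,B_x,C_x$. These maps have two properties.
\begin{itemize}
\item[(a)] If $c_1,c_2,c_3$ are distinct and nonzero and $L_x(c_1)+L_y(c_2)+L_z(c_3)=0$, then $x=y=z$.
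\item[(b)] If $c\neq0$ and $L_x(c)=L_y(c)$, then $x=y$.
\end{itemize}
Property (a) is the definition. Property (b) follows by applying (a) to the indices $x,y,y$.

Let $\chi_1,\ldots,\chi_B:\Gamma\to\F_2^2$ be all the balanced colorings. For $s\neq t$ put
\[
I(s,t)=\{b\in[B]:\chi_b(s)\neq\chi_b(t)\}.
\]
By symmetry, all these sets have size $D=p_rB$. A coloring that separates $s$ from $t$ also separates $u$ from one of them. Thus Lemma~\ref{lem:outer} applies to the triples $(I(s,t),I(t,u),I(u,s))$ with $s,t,u$ distinct. Let $U\subseteq[N]^B$ be the resulting set. For $x\in U$ define
\[
a_x(s)=\bigl(L_{x_1}(\chi_1(s)),\ldots,L_{x_B}(\chi_B(s))\bigr)\in\F_2^{wB}.
\]

We verify~\eqref{eq:triangle}. Suppose that $a_x(s,t)+a_y(t,u)+a_z(u,s)=0$. Block $b$ of this equation reads
\[
L_{x_b}\bigl(\chi_b(s)+\chi_b(t)\bigr)+L_{y_b}\bigl(\chi_b(t)+\chi_b(u)\bigr)+L_{z_b}\bigl(\chi_b(u)+\chi_b(s)\bigr)=0 .
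\]
Let $b\in I(s,t)\cap I(t,u)$. If $\chi_b(u)\neq\chi_b(s)$, the three arguments are distinct and nonzero, and (a) gives $x_b=y_b$. If $\chi_b(u)=\chi_b(s)$, the third argument is zero and the first two are equal and nonzero, so (b) gives $x_b=y_b$. By symmetry all three conditions in~\eqref{eq:agree} hold. Hence $x=y=z$.

Choose the least $g$ for which the lower bound of Lemma~\ref{lem:outer} applies and is at least $\ell$, and keep $\ell$ words of $U$. Then $N^D=\ell^{1+o(1)}$. Lemma~\ref{lem:triangles} gives an MR code over a field of size
\[
2^{wB+r+1}\leq2^{r+1}N^{B(\rho+\delta)}=\ell^{(\rho+\delta)/p_r+o(1)} .
\]
Taking $\delta=\varepsilon/2$ gives the bound. The initial sum-free set has constant size, and all later steps take polynomial time.
\end{proof}

\begin{example}
Let $r=7$ and identify $\Gamma$ with $\F_2^3$. Instead of all balanced colorings, one can use the seven quotient maps onto $\F_2^2$, one for each possible kernel. Every pair of positions is separated by six of them. Thus $B=7$ and $D=6$, and the exponent is $7\rho/6<1.271$.
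\end{example}

\subsection{Further improvement for $h=r=3$}

For groups of size four we leave the setting of Proposition~\ref{prop:central} and work on a cubic curve.

\begin{theorem}\label{th:cubic}
For every $k$ divisible by $3$ there is an MR local $(k,3,3)$-code over a field of characteristic two and size $k\,2^{O(\sqrt{\log k})}$.
\end{theorem}
\begin{proof}
Let $q$ be a large power of two, and let $E$ be the group of $\F_q$-points of the elliptic curve $y^2+xy=x^3+1$. We use three standard facts~\cite{Sil}: $|E|\geq(\sqrt q-1)^2$; the group $E$ is generated by two elements; and three distinct points of $E$ are collinear exactly when they sum to zero. The point $T=(0,1)$ has order two. Write
\[
G=E/\langle T\rangle\cong\Z_{n_1}\times\Z_{n_2},\qquad n_1\leq n_2 .
\]

Let $\Delta=\lfloor n_2/10\rfloor$. Take Behrend sets $S_1\subseteq[0,n_1/2)$ and $S_2\subseteq[0,\Delta/6)$, and put $S=S_1\times S_2\subseteq G$. Then $|S|\geq q\,2^{-O(\sqrt{\log q})}$. For $\beta\in S$, list the three elements
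\[
\beta+(0,\Delta),\qquad \beta+(0,2\Delta),\qquad -2\beta-(0,3\Delta).
\]
We claim that three listed elements, with repetition allowed, sum to zero only if they are the three elements of one $\beta$.

The second coordinate of such a sum is $\lambda\Delta+\eta$, where $|\eta|<\Delta$ and $\lambda$ is a sum of three numbers from $\{1,2,-3\}$. Since $|\lambda|\leq9$, this coordinate vanishes modulo $n_2$ only if $\lambda=0$. That forces one element of each kind. The equation becomes $\beta+\beta'=2\beta''$, which then holds over the integers. Hence $\beta=\beta'=\beta''$, proving the claim. In particular, the $3|S|$ listed elements are distinct.

For each $\beta$, lift its three elements to points $A,B,C\in E$ with $A+B+C=0$, and set
\[
P_{01}=A,\quad P_{02}=B,\quad P_{12}=C,\quad P_{23}=A+T,\quad P_{13}=B+T,\quad P_{03}=C+T .
\]
This gives $6|S|$ distinct points. By the claim, a collinear triple among them comes from a single $\beta$ and uses one lift of each of its three elements. The collinear triples are therefore exactly the triples $\{P_{st},P_{tu},P_{su}\}$ belonging to one $\beta$.

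Fix $\beta$. Put $v_0=0$, and let $v_1,v_2,v_3\in\F_q^3$ represent the noncollinear points $P_{01},P_{02},P_{03}$. Rescale $v_2$ and $v_3$ so that $v_1+v_2$ represents $P_{12}$ and $v_1+v_3$ represents $P_{13}$. The distinct lines $P_{02}P_{03}$ and $P_{12}P_{13}$ both contain $P_{23}$, and both contain the point represented by $v_2+v_3$. Thus $v_s+v_t$ represents $P_{st}$ for every pair $s,t$.

Use one $\beta$ for each local group. In Lemma~\ref{lem:criterion}, all pairs taken from group $i$ contain $e(i)$, so no three of them form a triangle. Hence any three of the vectors in that lemma are independent. It remains to take the least $q$ with $|S|\geq\ell$.
\end{proof}

\subsection{General construction for odd $h$}

From now on $q=2^r$. The following reduction is from~\cite[Section 3.2]{GHJY}.

\begin{lemma}\label{lem:linear}
Suppose that any $h$ of the vectors $\lambda_1,\ldots,\lambda_\ell\in\F_q^f$ are linearly independent over $\F_q$. Then there is an MR local $(k,r,h)$-code over $\F_{q^f}$.
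\end{lemma}
\begin{proof}
Let $\xi_0=0$, let $\xi_1,\ldots,\xi_r$ be a basis of $\F_q$ over $\F_2$, and put $\alpha_{i,s}=\xi_s\lambda_i$. If $E_i$ is nonempty and of even size, then $\sum_{s\in E_i}\xi_s\neq0$. In Proposition~\ref{prop:central} at most $h$ sets are nonempty, so its hypothesis holds.
\end{proof}

A \emph{dependency} of a map $\psi$ into an $\F_q$-space is a relation $\sum_{i=1}^wc_i\psi(x_i)=0$ with $1\leq w\leq h$, distinct points $x_i$, and nonzero $c_i\in\F_q$. Let $h=2g+1\geq3$, and let $m$ be even. For $x\in\F_{q^m}$ define
\[
\psi(x)=\bigl(1,\ x,\ x^{1+q^{m/2}},\ x^{1+q^{m/2+1}},\ \ldots,\ x^{1+q^{m/2+g-1}}\bigr).
\]
The third entry lies in $\F_{q^{m/2}}$. So $\psi$ takes values in an $\F_q$-space of dimension $1+hm/2$.

\begin{lemma}\label{lem:quadratic}
Every dependency of $\psi$ has the following two properties.
\begin{itemize}
\item[(i)] $\sum_ic_iF(x_i)=0$ for every polynomial $F$ of degree at most two in the $\F_q$-coordinates of $x$.
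\item[(ii)] The points $x_i$ lie in an affine $\F_q$-subspace of dimension at most $g-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $y_i=x_i-x_1$ and $T_j=\sum_ic_iy_i^{1+q^j}$, with $j$ read modulo $m$. Since $\sum c_i=0$ and $\sum c_ix_i=0$, we have $T_j=\sum_ic_ix_i^{1+q^j}$. Also $T_{m-j}=T_j^{q^{m-j}}$. Hence $T_j=0$ for the $2g-1$ consecutive integers $j$ with $|j-m/2|\leq g-1$.

Let $\omega_1,\ldots,\omega_d$ be a basis of the $\F_q$-span of the $y_i$, and write $y_i=\sum_ay_{ia}\omega_a$. The relations $y_1=0$ and $\sum c_iy_i=0$ give $d\leq w-2\leq2g-1$. Now
\[
T_j=\sum_a z_a\,\omega_a^{q^j},\qquad\text{where}\quad z_a=\sum_ic_iy_{ia}y_i .
\]
By Moore's criterion, every $z_a$ is zero. So $\sum_ic_iy_{ia}y_{ia'}=0$ for all $a,a'$. Together with $\sum c_i=0$ and $\sum c_iy_{ia}=0$, this proves (i).

The all-ones vector and the $d$ vectors $(y_{ia})_{i\leq w}$ are linearly independent in $\F_q^w$, because $y_1=0$ and the $y_i$ span a space of dimension $d$. For the nondegenerate bilinear form $\sum_ic_iu_iv_i$, their span is contained in its own orthogonal complement. Therefore $d+1\leq\lfloor w/2\rfloor\leq g$, which proves (ii).
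\end{proof}

\begin{theorem}\label{th:odd}
Fix $r$ and an odd $h\geq3$. For every $k$ with $r\mid k+h$ there is an MR local $(k,r,h)$-code over a field of characteristic two and size $O(k^{h-3/2})$. It can be constructed deterministically in time polynomial in $k$.
\end{theorem}
\begin{proof}
Let $m$ be the least positive even integer with $n=q^m\geq\ell$. By Lemma~\ref{lem:quadratic}(ii), each point $x$ occurs in $O(n^{g-1})$ dependencies of $\psi$. Indeed, there are at most $n^{g-1}$ ways to choose vectors spanning the affine subspace through $x$, and then $O(1)$ ways to choose the points and coefficients.

Go through the points in order, and give each one a tag $\eta(x)\in\F_q^b$. A dependency of $\psi$ whose last point is $x$ remains a dependency of $(\psi,\eta)$ for exactly one value of $\eta(x)$. So for some $b$ with $q^b=O(n^{g-1})$, we can avoid all such values at every step.

Any $h$ of the $n$ vectors $(\psi(x),\eta(x))$ are then independent. They lie in a space of size $O(n^{h/2+g-1})=O(k^{h-3/2})$. Apply Lemma~\ref{lem:linear}.
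\end{proof}

\subsection{Further improvement for $h=7$}

For $h=7$, every dependency of $\psi$ lies in a plane. One cubic check will confine it to a line.

\begin{lemma}\label{lem:plane}
Let $z_1,\ldots,z_w\in\F_q^2$ be distinct, with $w\leq7$, and let $c_1,\ldots,c_w\in\F_q$ be nonzero. If $\sum_ic_iF(z_i)=0$ for all polynomials $F$ of degree at most three, then the points are collinear.
\end{lemma}
\begin{proof}
Suppose they are not. It suffices to find at most three lines that miss one point $z$ and cover the others, since the product of their equations then contradicts the hypothesis.

If some line contains at least four of the points, choose $z$ off that line. At most two further points remain, and we cover each by a line missing $z$.

Otherwise choose $z$ arbitrarily. Each line through $z$ contains at most two other points. Number the other points so that two points collinear with $z$ are consecutive. For $i=1,2,3$, the line through points $i$ and $i+3$ misses $z$. If point $i$ exists but point $i+3$ does not, use any line through point $i$ that misses $z$.
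\end{proof}

\begin{theorem}\label{th:seven}
Fix $r$. For every $k$ with $r\mid k+7$ there is an MR local $(k,r,7)$-code over a field of characteristic two and size $O(k^5)$.
\end{theorem}
\begin{proof}
Let $m$ be the least positive integer coprime to $6$ with $q^m\geq2\ell$, and let $K=\F_{q^m}$. Fix an injective $\F_q$-linear map $\iota:K\to\F_{q^{m+1}}$. Let $\psi$ be the map defined above on $\F_{q^{m+1}}$ with $h=7$, and put
\[
\Psi(x)=\bigl(\psi(\iota(x)),\,x^3\bigr).
\]
Its values lie in a space of dimension $9m/2+O(1)$.

\smallskip\noindent\emph{Dependencies of $\Psi$ lie on lines.} Take a dependency and put $y_i=x_i-x_1$. By Lemma~\ref{lem:quadratic}, the $y_i$ span at most two dimensions over $\F_q$, and $\sum c_ix_i^j=0$ for $j\leq2$. The last check extends this to $j=3$. So $\sum c_iy_i^j=0$ for all $j\leq3$.

Suppose the span has a basis $\omega_1,\omega_2$, and write $y_i=u_i\omega_1+v_i\omega_2$. Then $\omega_1/\omega_2$ is a root of $\sum_ic_i(u_iX+v_i)^3\in\F_q[X]$. The degree of $\omega_1/\omega_2$ over $\F_q$ divides $m$ and is not $1$, so it is at least five. Hence this polynomial is zero. As $3\neq0$ in $\F_q$, we get $\sum_ic_iu_i^jv_i^{3-j}=0$ for $0\leq j\leq3$. By Lemma~\ref{lem:quadratic}(i) and Lemma~\ref{lem:plane}, the points are collinear, a contradiction.

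Thus $x_i=x_1+\tau_ia$, where $a\neq0$ and the $\tau_i\in\F_q$ are distinct. The moments $\mu_j=\sum_ic_i\tau_i^j$ vanish for $j\leq3$. Call the least $j$ with $\mu_j\neq0$ the \emph{level} of the dependency. By the Vandermonde determinant, the level is $4$, $5$ or $6$. For a dependency of level $j$ and a form $F$ in the coordinates of $x$, expanding $F(x_1+\tau a)$ in powers of $\tau$ gives
\begin{equation}\label{eq:level}
\sum_ic_iF(x_i)=\begin{cases}0&\text{if }\deg F<j,\\ \mu_jF(a)&\text{if }\deg F=j.\end{cases}
\end{equation}

\smallskip\noindent\emph{Excluding the lines.} Let $s=\lceil m/6\rceil$. Pad the coordinates of $x$ with zeros and arrange them in an array $(x^{(l,\nu)})$ with $l\in[6]$ and $\nu\in[s]$. Let $N_j$ be the norm from $\F_{q^j}$ to $\F_q$, written in a basis. It is a form of degree $j$ in $j$ variables whose only zero over $\F_q$ is the origin. For $j\in\{4,5,6\}$ and $\nu\in[s]$, append to $\Psi$ the check
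\[
\eta_{j,\nu}(x)=N_j\bigl(x^{(1,\nu)},\ldots,x^{(j,\nu)}\bigr)+\sum_{4\leq d<j}G_{j,\nu,d}(x),
\]
where $G_{j,\nu,d}$ is a uniformly random form of degree $d$. Also append a constant number $b$ of checks, each the sum of a random quartic form and a random quintic form. All random forms are independent.

Consider a dependency of $\Psi$ of level $j$. By~\eqref{eq:level}, it passes the checks $\eta_{j,1},\ldots,\eta_{j,s}$ only if the first $j$ rows of $a$ vanish. This is impossible for $j=6$.

For $j=4,5$, at most $Cq^mq^{(6-j)s}$ dependencies satisfy this condition, where $C$ depends only on $q$. Each of the $(6-j)s$ checks $\eta_{j',\nu}$ with $j'>j$, and each of the last $b$ checks, contains its own random form $G$ of degree $j$. This form contributes $\mu_jG(a)$, which is uniform in $\F_q$ because $a\neq0$. So the dependency passes all these checks with probability $q^{-(6-j)s-b}$.

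The expected number of surviving dependencies is at most $2Cq^{m-b}$. For a suitable constant $b$, this is at most $q^m/2$. Fix forms that achieve this bound, and delete one point from each surviving dependency. At least $\ell$ points remain, and any seven of their vectors are independent. The total dimension is $9m/2+3s+O(1)=5m+O(1)$. Apply Lemma~\ref{lem:linear}.
\end{proof}

\section{Asymptotic parameters}\label{sec:asym}

The table lists exponents $\kappa$ for which a field of size $k^{\kappa+o(1)}$ suffices. Decimals are rounded up, and the small gain from~\cite{EB} is ignored.

\begin{center}
\begin{tabular}{llccc}
\hline
$h$ & $r$ & earlier, characteristic two & earlier, any field & this paper\\
\hline
$3$ & $3$ & $3/2$ & $3/2$ & $1$\\
$3$ & $4$ & $3/2$ & $3/2$ & $1.210$\\
$3$ & $5$ & $3/2$ & $3/2$ & $1.257$\\
$3$ & $6,7$ & $3/2$ & $3/2$ & $1.271$\\
$3$ & $8$ & $3/2$ & $3/2$ & $1.307$\\
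$3$ & arbitrary & $3/2$ & $3/2$ & $1.452$\\
$7$ & $\geq6$ & $6$ & $31/6$ & $5$\\
odd, $\geq9$ & $\geq h-1$ & $h-1$ & $h-2+\frac1{h-1}$ & $h-\frac32$\\
\hline
\end{tabular}
\end{center}

The rows for $4\leq r\leq8$ use $p_4=9/10$, $p_5=13/15$, $p_6=p_7=6/7$ and $p_8=5/6$.

The proof of Theorem~\ref{th:seven} also gives $\F_q$-linear codes of length $n$, distance eight and redundancy $5\log_qn+O(1)$, for every fixed $q$ not divisible by $3$. This is the coefficient that~\cite{Y} attains at that distance with nonlinear codes.

The approach through Proposition~\ref{prop:central} cannot reach near-linear field size.

\begin{proposition}\label{prop:limit}
If $r\geq2$ and the hypothesis of Proposition~\ref{prop:central} holds with $h=3$, then $2^f\geq(\ell/3)^\rho$.
\end{proposition}
\begin{proof}
Consider the triples $(\alpha_{i,0}+\alpha_{i,1},\ \alpha_{i,1}+\alpha_{i,2},\ \alpha_{i,2}+\alpha_{i,0})$ for $i\in[\ell]$. A zero sum with three distinct indices gives three pairs $E_i$ that violate the hypothesis. A zero sum with exactly two distinct indices gives two such pairs. So the triples form a tricolored sum-free set, and $\ell\leq3\theta^f$ by Theorem~\ref{th:kss}.
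\end{proof}

Since $p_2=p_3=1$, Theorem~\ref{th:three} has the best exponent available to this approach when $r\leq3$. Theorem~\ref{th:cubic} goes below this limit by using a different parity check matrix.

\section{Open questions}\label{sec:open}

The gap between the constructions and the linear lower bound remains wide.
\begin{enumerate}
\item For $h=3$ and large $r$, the best exponent obtainable from Proposition~\ref{prop:central} lies between $\rho$ and $4\rho/3$. What is it?
\item Do MR local $(k,4,3)$-codes exist over fields of size $k^{1+o(1)}$?
\item Can the exponent $7/3$ for $h=4$ be lowered for all $r$? Can the exponent $h-1$ be lowered in characteristic two for all even $h$?
\item Is there a $\delta>0$ such that the exponent $(1-\delta)h$ is attainable for all $r$ and all large $h$?
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{Beh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
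\bibitem{BCC} J. Blasiak, T. Church, H. Cohn, J. Grochow, E. Naslund, W. Sawin, C. Umans. On cap sets and the group-theoretic approach to matrix multiplication. \emph{Discrete Analysis}, 2017.
\bibitem{BHH} M. Blaum, J. L. Hafner, S. Hetzler. Partial-MDS codes and their application to RAID type of architectures. \emph{IEEE Trans. Inform. Theory} 59, 2013.
\bibitem{BG} J. Brakensiek, V. Guruswami. Maximal recoverability: a nexus of coding theory. arXiv:2602.22042.
\bibitem{CMST} H. Cai, Y. Miao, M. Schwartz, X. Tang. A construction of maximally recoverable codes with order-optimal field size. arXiv:2011.13606.
\bibitem{CHL} M. Chen, C. Huang, J. Li. On the maximally recoverable property for multi-protection group codes. \emph{Proc. ISIT}, 2007.
\bibitem{Du88} I. Dumer. Nonbinary codes with distances 4, 5, and 6 of cardinality greater than the BCH codes. \emph{Problems Inform. Transmission} 24, 1988.
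\bibitem{Du95} I. Dumer. Nonbinary double-error-correcting codes designed by means of algebraic varieties. \emph{IEEE Trans. Inform. Theory} 41, 1995.
\bibitem{EB} Y. Edel, J. Bierbrauer. Recursive constructions for large caps. \emph{Bull. Belg. Math. Soc. Simon Stevin} 6, 1999.
\bibitem{FK} H. Fu, R. Kleinberg. Improved lower bounds for testing triangle-freeness in Boolean functions via fast matrix multiplication. \emph{Proc. RANDOM}, 2014.
\bibitem{GHJY} P. Gopalan, C. Huang, B. Jenkins, S. Yekhanin. Explicit maximally recoverable codes with locality. \emph{IEEE Trans. Inform. Theory} 60, 2014. Section numbers refer to the arXiv version of July 2013.
\bibitem{GHSY} P. Gopalan, C. Huang, H. Simitci, S. Yekhanin. On the locality of codeword symbols. \emph{IEEE Trans. Inform. Theory} 58, 2012.
\bibitem{GG} S. Gopi, V. Guruswami. Improved maximally recoverable LRCs using skew polynomials. arXiv:2012.07804.
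\bibitem{GGY} S. Gopi, V. Guruswami, S. Yekhanin. Maximally recoverable LRCs: a field size lower bound and constructions for few heavy parities. arXiv:1710.10322.
\bibitem{KSS} R. Kleinberg, W. Sawin, D. Speyer. The growth rate of tri-colored sum-free sets. \emph{Discrete Analysis}, 2018.
\bibitem{LN} R. Lidl, H. Niederreiter. \emph{Finite Fields}. Cambridge University Press, 1997.
\bibitem{LX} S. Liu, C. Xing. Maximally recoverable local reconstruction codes from subspace direct sum systems. arXiv:2111.03244.
\bibitem{MK} U. Mart\'inez-Pe\~nas, F. R. Kschischang. Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes. arXiv:1809.11158.
\bibitem{RS} I. Z. Ruzsa, E. Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai} 18, 1978.
\bibitem{Sch} K.-U. Schmidt. Symmetric bilinear forms over finite fields with applications to coding theory. \emph{J. Algebraic Combin.} 42, 2015.
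\bibitem{Sil} J. H. Silverman. \emph{The Arithmetic of Elliptic Curves}. Springer, 2009.
\bibitem{Y} S. Yekhanin. Nonlinear fixed-distance codes via real lifts of moment configurations. arXiv:2610.19960.
\bibitem{YD} S. Yekhanin, I. Dumer. Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance. \emph{IEEE Trans. Inform. Theory} 50, 2004.
\end{thebibliography}

\end{document}
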